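\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Stat}[Lem]{Statement}
\newtheorem{CondProb}[Lem]{Conditioning Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}
\title{Conditioning problems solved by hand:\\ Short proofs of loss of ergodicity in globally coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fernandez and S\'elley showed that the search for invariant polytopes with prescribed locations and transitions is equivalent to a system of piecewise linear inequalities. They then solved four such problems for globally coupled maps, the last one by computer algebra. We give short, self-contained proofs of the equivalence and of all four solutions, including uniqueness, sharp thresholds, non-existence and asymmetry. In coordinates attached to periodic points, the four problems require neither constraint matrices nor a computer. The proofs also correct three descriptions of parameter domains.
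\end{abstract}

\section{Introduction}
An expanding system of globally coupled circle maps can lose ergodicity as the coupling grows. For the model of \cite{KY10}, this was established with three units in \cite{F14,SB16}, with four in \cite{S18}, and by computer with up to six in \cite{F20}. Each proof exhibits an invariant union of polytopes that is disjoint from its image under the inversion symmetry. Both sets then carry an absolutely continuous invariant measure \cite{T01}.

Fernandez and S\'elley \cite{FS22} turned these constructions into a method. They prescribe which atoms each polytope meets and where each piece is sent, and call this a {\bf conditioning problem}. Their main result has two parts. The first translates any such problem into inequalities on optimized constraint matrices (their Proposition 2.9). The second solves four problems for the coupled maps (their Statements 3.2, 3.3, 3.5, 3.7, 3.9 and 3.10). Nearly all the work lies in the second part. It takes four appendices, a supplement and a Mathematica notebook, in which each optimized entry involves 60 linear combinations.

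This paper proves both parts. The first is linear programming duality, as in \cite{F20}. The gain is in the second, where no constraint matrix is computed.
\begin{itemize}
\item With three units, the prescribed equalities force every solution to be a truncated cone. This one fact gives uniqueness and non-existence, for equal and unequal weights together.
\item At the first bifurcation with four units, the images of four points give necessary inequalities, and these are then seen to suffice.
\item At the second bifurcation, the notebook is replaced by a two-row table and a few one-line estimates.
\end{itemize}

The problems, the polytopes and the thresholds are those of \cite{FS22} and its predecessors. Placing vertices at points of period two goes back at least to \cite{S18}. The closest idea is due to Fernandez and Vernier \cite{FV22}. They observed that, modulo permutations of the units, one branch is a homothety, while the adjacent one also permutes a basis attached to its fixed point. They use this for three units and for substitute maps in higher dimension. The same structure underlies Appendices \ref{A2} and \ref{A4}. The facts on difference constraints in Appendix \ref{A4no} are standard for difference-bound matrices \cite{D90}.

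Section \ref{S2} treats general conditioning problems and Section \ref{S3} states the results on coupled maps. Section \ref{S4} lists the corrections to \cite{FS22}. The four problems are analysed in the Appendices.

\section{Conditioning problems: definitions and analytic formulation}\label{S2}
\subsection{Dynamics and conditioning problems}
Polytopes are open, convex and bounded. Let $F(x)=\lambda x+B_\omega$ on finitely many disjoint polytopes $A_\omega\subset\R^d$ ({\bf atoms}), with $\lambda>1$. Write $P^\omega=P\cap A_\omega$. A finite union $U$ of polytopes is an {\bf IUP} if $F$ maps each $U\cap A_\omega$ into $U$. It is an {\bf AsIUP} if, moreover, $U\cap\Sigma(U)=\emptyset$, where $\Sigma$ is a given involution that commutes with $F$.

A conditioning problem asks for polytopes $P_1,\dots,P_q$ such that each $P_k$ meets exactly a prescribed set of atoms. For each of these atoms, it also requires
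\begin{equation}\label{trans}
F(P_k^\omega)\subset\sigma(P_\ell)\qquad\text{or}\qquad F(P_k^\omega)=\sigma(P_\ell).
\end{equation}
The index $\ell$ and the symmetry $\sigma$, possibly the identity, are prescribed functions of $(k,\omega)$.

\subsection{Analytic formulation}
Fix non-zero linear forms $\alpha_1,\dots,\alpha_e$ of rank $d$. A {\bf constraint matrix} $m=(\ul m_i,\ol m_i)_{i\le e}$ defines the polytope {\bf of type $\alpha$}
\[
P_m=\{x:\ \ul m_i<\alpha_ix<\ol m_i\ \text{for all } i\}.
\]
Intersections, inclusions and affine operations on constraint matrices are performed row by row, as for intervals. An invertible affine map $\sigma$ is {\bf $\alpha$-compatible} if it permutes the $\alpha_i$ up to non-zero factors and additive constants. The same operations on the rows of $m$ give a matrix $\sigma(m)$ with $\sigma(P_m)=P_{\sigma(m)}$.

Let $\Lambda_i$ be the finite set of $c\in\R^e$ such that $\alpha_i=\sum_kc_k\alpha_k$ and the $\alpha_k$ with $c_k\ne0$ are independent. With $c^\pm=\max\{\pm c,0\}$, the {\bf optimized matrix} $O(m)$ is given by
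\[
\ul{O(m)}_i=\max_{c\in\Lambda_i}\sum_k(c_k^+\ul m_k-c_k^-\ol m_k),\qquad
\ol{O(m)}_i=\min_{c\in\Lambda_i}\sum_k(c_k^+\ol m_k-c_k^-\ul m_k).
\]
The next lemma is due to \cite{F20}. We include a proof.

\begin{Lem}\label{LP}
We have $P_{O(m)}=P_m$. If $P_m\neq\emptyset$, row $i$ of $O(m)$ consists of the infimum and the supremum of $\alpha_i$ on $P_m$. Otherwise $\ol{O(m)}_i\le\ul{O(m)}_i$ for some $i$.
\end{Lem}
\begin{proof}
The inequalities of $O(m)$ follow from those of $m$. Also $O(m)\subset m$, since $\Lambda_i$ contains the $i$th unit vector. Hence $P_{O(m)}=P_m$.

Let $Q\ne\emptyset$ be defined by some of the rows of $m$, and let $\alpha_i$ be bounded above on $Q$. It attains its maximum on $\ol Q$ at some point. By Farkas' lemma and Carath\'eodory's theorem \cite[Ch.~7]{S86}, $\alpha_i$ is a non-negative combination of independent outer normals $\pm\alpha_k$ of constraints active at that point. This gives an element of $\Lambda_i$, so $\ol{O(m)}_i\le\sup_Q\alpha_i$. Infima are handled in the same way. Taking $Q=P_m$ proves the second claim.

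The third claim is clear if some $\ol m_i\le\ul m_i$. Otherwise, impose the rows one at a time, until row $i$ empties a non-empty set $Q$. By convexity we have, say, $\sup_Q\alpha_i\le\ul m_i$. Then $\ol{O(m)}_i\le\ul m_i\le\ul{O(m)}_i$.
\end{proof}

\begin{Pro}
Let $A_\omega=P_{m_\omega}$ and let the symmetries be $\alpha$-compatible. The polytopes $P_{m_k}$ solve a conditioning problem iff $P_{O(m_k\cap m_\omega)}\ne\emptyset$ exactly for the prescribed pairs $(k,\omega)$ and, for these pairs,
\[
\lambda O(m_k\cap m_\omega)+\alpha B_\omega\subset\sigma(m_\ell)\qquad\text{or}\qquad
\lambda O(m_k\cap m_\omega)+\alpha B_\omega=O(\sigma(m_\ell)),
\]
according to the case in \eqref{trans}.
\end{Pro}
\begin{proof}
By Lemma \ref{LP}, $P_{m_k}^\omega=P_{O(m_k\cap m_\omega)}$, and the left-hand sides list the ranges of the $\alpha_i$ on $F(P_{m_k}^\omega)$. A set lies in $P_m$ iff its ranges lie in the rows of $m$. A non-empty polytope of type $\alpha$ is determined by its ranges.
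\end{proof}

\subsection{Two elementary tools}
The rest of the paper uses only the following facts. First, if $H$ is the homothety with centre $c$ and ratio $\mu>1$, and $f$ is affine, then
\begin{equation}\label{hom}
f\circ H=\mu f-(\mu-1)f(c).
\end{equation}
In particular, {\sl $H$ preserves every inequality $f>0$ that fails at its centre.}

Second, an affine branch that maps $S$ into $P$ maps $\ol S$ into $\ol P$, so inclusions can be tested at boundary points. When $S=P'\cap\{f>0\}$ is a non-empty polytope, its closure is $\ol{P'}\cap\{f\ge0\}$.

\section{Application to globally coupled maps}\label{S3}
\subsection{The coupled maps}
{\bf Definitions:} Let $\epsilon\in(0,\frac12)$ and $\lambda=2(1-\epsilon)$. Let $\rho_1,\dots,\rho_N$ be positive weights with sum 1, and let $h(u)$ be the integer nearest to $u$. The coupled map on the $N$-torus is
\[
u_i\mapsto 2u_i+2\epsilon\sum_j\rho_j\bigl(u_j-u_i-h(u_j-u_i)\bigr).
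\]
It induces a map $G$ on the differences $x_i=u_i-u_{i+1}$ mod 1, taken in $(0,1)^{N-1}$. The atoms are the interiors of the sets on which all the $h(x_i+\dots+x_j)$ are constant. A polytope is {\bf canonical} if it is defined by bounds on these sums.

\medskip\noindent
{\bf Symmetries:} The map $G$ commutes with $\Sigma=1-\mathrm{Id}$ and with the permutations of units of equal weight. We write $\sigma_{ijk\dots}$ for the map induced by $u\mapsto(u_i,u_j,u_k,\dots)$. By commutation, a solution of any problem below generates an IUP under the permutations that the problem involves.

\subsection{AsIUP for three units}
Let $\rho=(\varrho+\delta,1-2\varrho,\varrho-\delta)$ with $|\delta|<\varrho<\frac12$. Atoms are labelled by $h(x_1)h(x_2)h(x_1+x_2)$, and $\sigma_{321}(x)=(1-x_2,1-x_1)$.

\begin{CondProb}\label{P1}
For $\delta=0$, find $P$ that meets exactly the atoms $001,011$, with $G(P^{001})=\sigma_{321}(P)$ and $G(P^{011})\subset P$.
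\end{CondProb}
\begin{CondProb}\label{P2}
Find $P_1$ that meets exactly the atoms $001,011$ and $P_2$ that meets exactly $111,011$, with $G(P_1^{001})=P_2$, $G(P_2^{111})=P_1$ and $G(P_j^{011})\subset P_j$ for $j=1,2$.
\end{CondProb}

For $a>1$, let $\alpha_a$ consist of the forms $x_1$, $x_2$, $ax_1+x_2$ and $x_1+ax_2$. Put $r=\frac{1-2\epsilon\varrho}{1+\lambda}$ and $\eta=\frac{2\epsilon|\delta|}{1+\lambda}$.

\begin{Stat}\label{T2}
(i) Neither problem has a canonical solution.

(ii) Each problem has at most one solution of type $\alpha_a$. It exists iff $|\delta|\le\frac12-\varrho$ and
\begin{align}
(1+a)r+(a-1)\eta&\le1,\label{ca}\\
(1+a)r+(a-1)\eta+2\lambda\epsilon|\delta|&\le\lambda\epsilon(1-2\varrho)+a\epsilon,\label{cb}\\
(1-\tfrac1a)\lambda(\tfrac12-r+\eta)&\le2r-\tfrac12.\label{cc}
\end{align}
It consists of the quadrilaterals \eqref{cone}--\eqref{Ka}, whose vertices depend continuously on $\delta$. For $\delta=0$ we have $(P_1,P_2)=(P,\sigma_{321}(P))$. The set $P_1\cup P_2$ is an AsIUP.

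(iii) Suppose that $a\le2$, $a(1-\varrho)\le1+\varrho$ and $a(3\varrho-1)\le\varrho$. There are $\epsilon_{\varrho,a}\in(0,\frac12)$ and $\Delta=\Delta(\varrho,a,\epsilon)\ge0$ such that the solution exists iff $\epsilon\ge\epsilon_{\varrho,a}$ and $|\delta|\le\Delta$. We have $\Delta>0$ when $\epsilon>\epsilon_{\varrho,a}$ and $(\varrho,a)\ne(\frac13,2)$.
\end{Stat}

\subsection{AsIUP for four units}
All weights now equal $\frac14$. Atoms are labelled by the values of $h$ at $x_1$, $x_2$, $x_3$, $x_1+x_2$, $x_2+x_3$ and $x_1+x_2+x_3$. We have $G(x)=\lambda x+B_\omega$, with $B_{000000}=0$ and
\begin{gather*}
B_{000001}=(\tfrac\epsilon2,0,\tfrac\epsilon2),\qquad B_{000101}=(\epsilon,\tfrac\epsilon2,0),\qquad B_{100101}=(1-\lambda,0,0),\\
B_{110111}=(\epsilon-1,\tfrac{3\epsilon}2-1,0),\quad B_{110112}=(\tfrac{3\epsilon}2-1,\tfrac{3\epsilon}2-1,\tfrac\epsilon2),\quad B_{110212}=(1-\lambda,1-\lambda,0).
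\end{gather*}
Put $p=\frac{1-\epsilon/2}{1+\lambda}$, $\kappa=\frac12-p=\frac\lambda{4(1+\lambda)}$ and $\theta=\frac{\lambda-1}{2\lambda}$. We freely use the relations
\[
\lambda p+\tfrac\epsilon2=1-p,\qquad\lambda\kappa+\tfrac\epsilon2=p,\qquad\theta=2\kappa(1-\lambda^{-2}),\qquad\tfrac13<p<\tfrac38.
\]

\subsubsection{The first bifurcation}
\begin{CondProb}\label{P3}
Find $P_1$ that meets exactly the atoms $000101,100101$ and $P_2=\sigma_{4321}(P_2)$ that meets exactly $110111$, $110112$, $110212$, $100101$, $100111$, $100112$, with $G(P_2^{110111})=P_1$ and
\[
G(P_1^{100101})\subset P_1,\quad G(P_1^{000101})\subset P_2,\quad G(P_2^{110212})\subset P_2,\quad G(P_2^{110112})\subset\sigma_{4231}(P_1).
\]
\end{CondProb}

Define shifted differences $t_{ij}=t_i-t_j$ by $(t_{12},t_{23},t_{34})=(x_1-1,x_2-\frac12,x_3)$. For $n\in\R^5$, let
\[
P_2(n)=\{0<t_{21},t_{34}<n_1,\quad|t_{23}|<n_2,\quad|t_{14}|<n_4,\quad-n_5<t_{24},t_{31}<n_3\}
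\]
and $P_1(n)=G(P_2(n)^{110111})$. The parameters of \cite{FS22} are $\delta_1=2\kappa-n_1$ and $\delta_i=\kappa-n_i$ for $i\geq2$.

\begin{Stat}\label{T3}
The canonical solutions of Problem \ref{P3} are exactly the pairs $(P_1(n),P_2(n))$ with
\begin{equation}\label{N}
\begin{gathered}
\tfrac{\lambda-1}2\le n_5\le\min\{n_2,n_4\},\qquad(2-\epsilon)\theta\le n_2,n_4\le n_3\le\kappa,\\
\max\{2\theta,\lambda^2n_3\}\le n_1\le n_3+\min\{n_2,n_4\}.
\end{gathered}
\end{equation}
They exist iff $\epsilon\ge\epsilon_3\approx0.397$, the real root of $4\epsilon^3-14\epsilon^2+15\epsilon-4$. The orbit of each solution under $\langle\sigma_{4231},\sigma_{1324}\rangle$ is an AsIUP.
\end{Stat}

\subsubsection{The second bifurcation}
\begin{CondProb}\label{P4}
Find $P$ that meets exactly the atoms $000000,000001,000101$, with
\[
G(P^{000000})\subset P^{000101},\qquad G(P^{000001})\subset\sigma_{3124}(P),\qquad G(P^{000101})\subset\sigma_{2134}(P).
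\]
\end{CondProb}

Let $v=x_1+x_2+x_3$ and $S=x_1+2x_2+3x_3$. The polytope of \cite{FS22} is the set $P^*$ on which the following six functions are positive:
\begin{align*}
f_1&=x_3,&f_2&=x_2-\tfrac\epsilon2,&f_3&=x_1+x_2-(1+\lambda)\tfrac\epsilon2,\\
f_4&=1-S,&f_5&=2\kappa+pS-v,&f_6&=pS-x_2-x_3.
\end{align*}

\begin{Stat}\label{T4}
(i) The polytope $P^*$ solves Problem \ref{P4} iff $\epsilon\ge\frac{5-\sqrt{17}}2$. Its orbit under $\langle\sigma_{2134},\sigma_{1324}\rangle$ is then an AsIUP.

(ii) Problem \ref{P4} has no canonical solution.
\end{Stat}

\section{Concluding remarks}\label{S4}
Our statements differ from those in the arXiv version of \cite{FS22} in three places. In each case the printed clause needs correcting. The thresholds for loss of ergodicity are unaffected.
\begin{itemize}
\item Their Statement 3.3 presents the bounds on $a$ in Statement \ref{T2}(iii) as necessary. They are not: \eqref{ca}--\eqref{cc} hold for $(\varrho,\delta,a,\epsilon)=(0.36,0,2.1,0.49)$. Also, their bound $a\le\frac\varrho{3\varrho-1}$ must be dropped when $\varrho\le\frac13$.
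\item In their Statement 3.5, the conditions on $\epsilon$ and $|\delta|$ must be non-strict, and the previous remark applies too. Moreover $\Delta=0$ for $(\varrho,a)=(\frac13,2)$, where \eqref{ca} reads $\eta\le0$.
\item The parameter set in their Statement 3.7 lacks the inequality $\lambda^2n_3\le n_1$, which arises in their proof but is absent from the final list. For $\epsilon$ near $\frac12$, that set contains $n=(\lambda\kappa,\kappa,\kappa,\kappa,\kappa)$. For this $n$, condition (II) of Appendix \ref{A3} fails at $y=(0,\kappa,0)$.
\end{itemize}

The derivation of \eqref{cone} makes no assumption on edge directions. Hence every solution of Problem \ref{P1} has at most four edges. The hexagonal fits contemplated in \cite[Section 4]{FS22} therefore cannot be obtained by adding conditions or directions to that problem.

\appendix
\section{Analysis of Conditioning Problems \ref{P1} and \ref{P2}}\label{A2}
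Modulo 1, $G(x)=\lambda x+2\epsilon(\rho_3,\rho_1)$ on $A_{001}$, and the branch on $A_{111}$ is conjugate to this one by $\Sigma$. On $A_{011}$, $G$ is the homothety with ratio $\lambda$ and centre $c=(0,1)$.

The map $\sigma_{321}$ exchanges $A_{001}$ and $A_{111}$, preserves $A_{011}$, and conjugates $G$ to the map with parameter $-\delta$. We call this {\sl mirroring}. In particular, $P$ solves Problem \ref{P1} iff $(P,\sigma_{321}(P))$ solves Problem \ref{P2} with $\delta=0$. So let $(P_1,P_2)$ solve Problem \ref{P2}.

If $\rho_1>\frac12$, points of $P_1$ just below the line $x_2=\frac12$ are sent near the line $x_2=\epsilon(2\rho_1-1)$, hence outside $P_2$. With the mirror argument, this gives $|\delta|\le\frac12-\varrho$. We assume this inequality from now on. No reduction modulo 1 is then needed.

\medskip\noindent
{\bf Solutions are truncated cones:} Put $r_1=\frac{1-2\epsilon\rho_3}{1+\lambda}$, $r_2=\frac{1-2\epsilon\rho_1}{1+\lambda}$ and $\kappa_i=\frac12-r_i>0$. Use the coordinates
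\[
y=(r_1-x_1,\ x_2-r_2)\ \text{ on }P_1,\qquad y=(1-r_1-x_1,\ x_2-1+r_2)\ \text{ on }P_2.
\]
Mirroring exchanges the indices 1 and 2. The branches $001$ and $111$ both read $y\mapsto\lambda y$, so the two prescribed equalities become
\[
P_2=\lambda(P_1\cap\{y_2<\kappa_2\}),\qquad P_1=\lambda(P_2\cap\{y_1<\kappa_1\}).
\]
Thus $P_1=\lambda^2P_1\cap Q$, where $Q=\{y_1<\lambda\kappa_1,\ y_2<\lambda^2\kappa_2\}$. Since $Q\subset\lambda^2Q$, iteration gives $P_1=\lambda^{2k}P_1\cap Q$ for all $k\geq1$. The increasing union $K=\bigcup_k\lambda^{2k}P_1$ is an open convex cone, and
\begin{equation}\label{cone}
P_1=K\cap\{y_1<\lambda\kappa_1,\ y_2<\lambda^2\kappa_2\},\qquad P_2=K\cap\{y_1<\lambda^2\kappa_1,\ y_2<\lambda\kappa_2\}.
\end{equation}
Conversely, these sets satisfy the two displayed equalities for every cone $K$.

Suppose that $\ol K$ contains some $w\ne0$ with $w_1\le0$. Then $w_2>0$, since $P_1$ is bounded. Take a point of $\ol{P_1}$ with maximal $x_1$ and slide it along $w$ until $y_2=\lambda^2\kappa_2$. It still maximizes $x_1$, and the branch $011$ multiplies $x_1$ by $\lambda$. This is impossible.

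By mirroring, both edges of $K$ therefore point into the open positive quadrant. Each carries an edge of $P_1$. A canonical polygon has only one such direction available, which proves (i). A polygon of type $\alpha_a$ has two, which forces
\begin{equation}\label{Ka}
K=\{y_2<ay_1,\ y_1<ay_2\}.
\end{equation}
This proves uniqueness. It also shows that $P_2=\sigma_{321}(P_1)$ when $\delta=0$.

\medskip\noindent
{\bf Existence conditions:} Define $P_1$ by \eqref{cone}--\eqref{Ka}. On this set,
\[
0\le\epsilon(1-2\rho_3)<x_1<r_1,\qquad r_2<x_2<1-2\epsilon\rho_1-\lambda\epsilon(1-2\rho_1)<1.
\]
Assume that $W=P_1\cap\{y_2>\kappa_2\}$ is non-empty, as the problem requires. We test $G(W)\subset P_1$ with \eqref{hom}.
\begin{itemize}
\item The two truncating inequalities fail at $c$, so they are preserved.
\item The function $ay_1-y_2$ has infimum 0 on $W$. It stays positive iff it is non-positive at $c$, that is, iff $ar_1+r_2\le1$.
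\item The function $ay_2-y_1$ is positive at $c$ and has infimum $\max\{0,a\kappa_2-\lambda\kappa_1\}$ on $W$. It stays positive iff it is non-negative at the image of $y=(\lambda\kappa_1,\kappa_2)$, and this forces $a\kappa_2>\lambda\kappa_1$. That image is $x=(\lambda\epsilon(1-2\rho_3),\epsilon)$, so the condition is $r_1+ar_2\le\lambda\epsilon(1-2\rho_3)+a\epsilon$.
\end{itemize}
The sum $x_1+x_2$ is then minimal at the vertex $y=\lambda\kappa_1(1,\frac1a)$. So $P_1$ avoids $A_{000}$ iff $(1-\frac1a)\lambda\kappa_1\le2r-\frac12$.

Since $\{r_1,r_2\}=\{r\pm\eta\}$, these three conditions and their mirror images are exactly \eqref{ca}--\eqref{cc}. Conversely, \eqref{cb} implies $a\kappa_1>\lambda\kappa_2$ and $a\kappa_2>\lambda\kappa_1$, so $W$ and its mirror image are indeed non-empty. The vertices of $P_1$ are $y=0$, $\lambda\kappa_1(1,\frac1a)$, $(\lambda\kappa_1,\lambda^2\kappa_2)$ and $\lambda^2\kappa_2(\frac1a,1)$.

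\medskip\noindent
{\bf Asymmetry:} On $P_1\cup P_2$ we have $x_1<1-r_1$ and $x_2>r_2$. The first inequality fails throughout $\Sigma(P_1)$, and the second throughout $\Sigma(P_2)$. This completes (ii).

\medskip\noindent
{\bf The threshold:} Set $\delta=0$ and note that $\lambda(\frac12-r)=r-\epsilon(1-2\varrho)$. Multiply the slack in each inequality by $3-2\epsilon$. The results are polynomials in $\epsilon$ with the following properties.
\[
\begin{array}{c|l|c|c}
&\text{shape on }[0,\frac12]&\text{value at }0&\text{value at }\frac12\\\hline
\eqref{ca}&\text{affine}&2-a&1+\varrho-a(1-\varrho)\\
\eqref{cb}&\text{concave}&-1-a&\varrho(a-1)\\
\eqref{cc}&\text{strictly concave}&\frac1a-\frac12&\frac\varrho a-(3\varrho-1)
\end{array}
\]
Indeed, the non-affine terms are positive multiples of $\epsilon(3-2\epsilon)$ and $\epsilon(1-\epsilon)(3-2\epsilon)$.

Under the hypotheses of (iii), \eqref{ca} and \eqref{cc} thus hold for all $\epsilon\in(0,\frac12)$. They are strict, except for \eqref{ca} when $(\varrho,a)=(\frac13,2)$. The slack in \eqref{cb} has a single zero $\epsilon_{\varrho,a}$, where it turns from negative to positive. Finally, all slacks are decreasing affine functions of $|\delta|$. Statement \ref{T2} is proved.\hfill$\Box$

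\section{Analysis of Conditioning Problem \ref{P3}}\label{A3}
{\bf Reduction to one polytope:} The symmetry $\sigma_{4321}$ acts on the $t_{ij}$ by $1\leftrightarrow4$, $2\leftrightarrow3$. In the cube we have $t_{21},t_{34}>0$, so $t_{13}<t_{14},t_{23}<t_{24}$. The six atoms prescribed for $P_2$ correspond to the six sign patterns of these four {\sl cross differences}.

Let $(P_1,P_2)$ be a canonical solution. The set $P_1$ crosses the plane $x_1=\frac12$, which the branch $000101$ sends to $t_{21}=0$. Hence $\inf_{P_2}t_{21}=0$. By symmetry $P_2=P_2(n)$, where we take all bounds to be sharp. Sharpness, the ordering above and $t_{21}=t_{23}+t_{31}=t_{24}+t_{41}$ give
\begin{equation}\label{sharp}
0<n_5\le n_2,n_4\le n_3,\qquad0<n_1\le n_3+\min\{n_2,n_4\}.
\end{equation}
Here $n_5>0$ because $P_2$ meets $A_{110212}$.

In the coordinates $y=(t_{41},t_{34},t_{23})$, with $|y|=y_1+y_2+y_3=t_{21}$, the piece $P_2^{110111}$ is
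\[
R=\{y\in(0,\infty)^3:\ y_1<n_4,\ y_3<n_2,\ y_1+y_2<n_3,\ y_2+y_3<n_3,\ |y|<n_1\}.
\]
It is mapped onto $P_1$ by
\begin{equation}\label{chart}
y\mapsto x=\bigl(\lambda(\tfrac12-|y|),\ \tfrac\epsilon2+\lambda y_3,\ \lambda y_2\bigr),
\end{equation}
and $x_1>\frac12$ iff $|y|<\theta$. Through this identification, the first three inclusions of the problem read as follows.
\begin{itemize}
\item[(I)] The map $y\mapsto\lambda y+\epsilon\theta(1,0,1)$ sends $R\cap\{|y|<\theta\}$ into $R$.
\item[(II)] The homothety with ratio $\lambda^2$ and centre $y=(\kappa,0,\kappa)$ sends $R\cap\{|y|>\theta\}$ into $P_2$.
\item[(III)] The homothety that multiplies $t_{21},t_{34}$ by $\lambda$, and acts on cross differences by $t\mapsto\lambda t-\frac{\lambda-1}2$, sends $P_2\cap\{t_{13}>0\}$ into $P_2$.
\end{itemize}

\noindent
{\bf Necessity of \eqref{N}:} The maximum of $y_i$ on $\ol R$ is attained on the $i$th axis. The map in (I) increases $y_i$, so this maximum exceeds $\theta$. We now test four points.
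\begin{itemize}
\item Condition (I) at $(\theta,0,0)$ and $(0,0,\theta)$ gives $n_4,n_2\ge(2-\epsilon)\theta$ and $n_1\ge2\theta$.
\item Condition (II) at $(0,\min\{n_1,n_3\},0)$ gives $\lambda^2\min\{n_1,n_3\}\le n_1$, hence $\lambda^2n_3\le n_1$. The bound on $t_{24}$ at the same image gives $\kappa+\lambda^2(n_3-\kappa)\le n_3$, hence $n_3\le\kappa$.
\item Condition (III) at $t=0$ gives $n_5\ge\frac{\lambda-1}2$.
\end{itemize}
Together with \eqref{sharp}, these are the inequalities \eqref{N}.

\medskip\noindent
{\bf Sufficiency of \eqref{N}:} On $P_2(n)$, all $|t_{ij}|$ are less than $2\kappa<\frac12$, and the six sign patterns occur near $t=0$. By \eqref{chart}, $P_1(n)$ is canonical, crosses $x_1=\frac12$, and satisfies
\begin{equation}\label{loc}
x_1>2\kappa,\quad x_2>0,\quad0<x_3<\lambda\kappa,\quad x_2+x_3<p,\quad1-p<x_1+x_2<1-x_3.
\end{equation}
So both polytopes meet exactly the prescribed atoms.

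In (I), the images have $y_1+y_2,\ y_2+y_3<(\lambda+\epsilon)\theta=(2-\epsilon)\theta$ and $|y|<2\theta$. They lie in $R$.

In (II), the inequality $t_{34}>0$ and the upper bounds on $t_{21},t_{23},t_{41},t_{24},t_{31}$ fail at the centre, so they are preserved. The last four of these differences are positive on $R$ and equal $\kappa$ at the centre. They therefore stay above $-\kappa(\lambda^2-1)=-\frac{\lambda(\lambda-1)}4>-n_5$. The images also have $t_{21}=\lambda^2(|y|-\theta)>0$ and $t_{34}<\lambda^2n_3\le n_1$.

In (III), the cross differences lie in $(0,\frac12)$, so they decrease and stay above $-n_5$. Moreover $t_{21},t_{34}<t_{24}<n_3$ on this piece, and $\lambda n_3\le n_1$.

Finally, on $P_2^{110112}$ the map $\sigma_{4231}\circ G$ is \eqref{chart} evaluated at $y=(t_{14},t_{31},t_{23})$. This vector is positive, with $y_1<n_4$, $y_3<n_2$ and $|y|=t_{24}<n_3\le n_1$. It lies in $R$, which gives the fourth inclusion.

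\medskip\noindent
{\bf The threshold:} System \eqref{N} requires $(2-\epsilon)\theta\le\kappa$. This expands to $4\epsilon^3-14\epsilon^2+15\epsilon-4\ge0$, and the cubic increases on $(0,\frac12)$. Conversely, this inequality gives $\frac{\lambda-1}2=\lambda\theta\le\kappa$. Then $2\kappa(1-\lambda^{-2})=\theta\le\kappa$, so $\lambda^2\le2$. Hence $n=(2\kappa,\kappa,\kappa,\kappa,\kappa)$ satisfies \eqref{N}.

\medskip\noindent
{\bf Asymmetry:} Let $D\subset(0,1)$ be the set of the $u_i-u_j$ mod 1 with $i\in\{2,3\}$ and $j\in\{1,4\}$. It is unchanged by $\sigma_{4231}$ and $\sigma_{1324}$. It equals $\{t_{21},t_{34},\frac12+t_{24},\frac12+t_{31}\}$ on $P_2$, and $\{1-x_1,x_3,x_2+x_3,1-x_1-x_2\}$ on $P_1$. By \eqref{loc} and $\kappa<\frac16$, we have $\min D<2\kappa$ and $\max D<1-2\kappa$ on the whole orbit. The inversion replaces $D$ by $1-D$, whose maximum exceeds $1-2\kappa$. Statement \ref{T3} is proved.\hfill$\Box$

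\section{Analysis of Conditioning Problem \ref{P4}}\label{A4}
Put $q=x_1+x_2-\frac12$. The atoms $000000$, $000001$ and $000101$ are the parts $\{v<\frac12\}$, $\{q<0<v-\frac12\}$ and $\{q>0\}$ of the region
\[
E=\{x\in(0,\infty)^3:\ x_1<\tfrac12,\ x_2+x_3<\tfrac12\}.
\]
After undoing the prescribed symmetries, the three pieces must be sent into $P$ by $T_0x=\lambda x$ and
\[
T_1x=\bigl(\lambda x_2,\ \tfrac\epsilon2-\lambda q,\ \lambda(v-\tfrac12)\bigr),\qquad T_2x=\bigl(\lambda(\tfrac12-x_1),\ \tfrac\epsilon2+\lambda q,\ \lambda x_3\bigr),
\]
respectively. The image under $T_0$ must also lie in $\{q>0\}$.

\subsection{Proof of Statement \ref{T4}(i)}
{\bf The threshold:} At $x^*=(\frac{1-\epsilon}2,\frac\epsilon2,0)$ we have $f_1=f_2=q=0$, while
\[
2(f_3,f_4,f_5,f_6)=\bigl((1-\epsilon)(1-2\epsilon),\ 1-\epsilon,\ 1-p(3-\epsilon),\ p(1+\epsilon)-\epsilon\bigr)
\]
has positive entries for every $\epsilon$. Near $x^*$, the polytope $P^*$ is thus the wedge $\{f_1,f_2>0\}$, and it meets all three atoms. On $P^*\cap\{v<\frac12\}$ we have
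\[
v-pS=(1-p)v-px_2-2px_3<\tfrac12(1-p-p\epsilon),
\]
and the bound is approached at $x^*$. So $T_0$ preserves $f_5>0$ iff $\frac\lambda2(1-p-p\epsilon)\le2\kappa$. This simplifies to $\epsilon^2-5\epsilon+2\le0$, that is, $\epsilon\ge\frac{5-\sqrt{17}}2$.

Assume this from now on. Then $\epsilon>\frac7{16}$ and $\lambda<\frac98$. Since $\lambda(1+\lambda)\epsilon-1=\frac12(\lambda-1)(2-\lambda^2)>0$, the inequality $f_3>0$ gives
\begin{equation}\label{jump}
\lambda(x_1+x_2)>\tfrac12\quad\text{on }P^*.
\end{equation}

\noindent
{\bf Localisation:} On $P^*$ we have $x_2+x_3<pS<p$ and $v<2\kappa+p=1-p$. With \eqref{jump} and $f_2>0$, this gives $0<\frac1{2\lambda}-p<x_1<1-p-\frac\epsilon2=\lambda p<\frac12$. Hence $P^*\subset E$.

\medskip\noindent
{\bf The map $T_0$:} Its image has $q>0$ by \eqref{jump}. The inequalities $f_1,f_2,f_3,f_6>0$ fail at the origin, so they are preserved, and $f_5$ was treated above. For $f_4$, rewrite $f_6>0$ as $(1-p)S<2v-(x_1+x_2)$. When $v<\frac12$, \eqref{jump} then gives $(1-p)\lambda S<\lambda-\frac12<\frac58<1-p$. So $\lambda S<1$.

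\medskip\noindent
{\bf The maps $T_1$ and $T_2$:} Both send $S$ to $\lambda S+1-\lambda$ and $v$ to $\frac\epsilon2+\lambda(x_2+x_3)$. Substitution gives
\[
\begin{array}{c|cccccc}
f&f_1&f_2&f_3&f_4&f_5&f_6\\\hline
\lambda^{-1}f\circ T_1&v-\frac12&-q&f_2-q&f_4&f_6&\kappa-f_1-pf_4\\
\lambda^{-1}f\circ T_2&f_1&q&f_2&f_4&f_6&f_5
\end{array}
\]
Every entry but $\kappa-f_1-pf_4$ is positive by the definition of the corresponding piece. For that entry, use $p>\frac13$ and the identity $3f_1+f_2+f_3+f_4=\lambda^2/4$:
\[
f_1+pf_4<p(3f_1+f_4)<\tfrac14p\lambda^2=(1-\tfrac\epsilon2)\lambda\kappa<\kappa.
\]
Thus $P^*$ solves the problem.

\medskip\noindent
{\bf Asymmetry:} Add up the representatives in $(0,1)$ of $u_i-u_4$ for $i=1,2,3$. This sum is invariant under permutations of the first three units, and it equals $S<1$ on $P^*$. After inversion it equals $3-S>2$.\hfill$\Box$

\subsection{Proof of Statement \ref{T4}(ii)}\label{A4no}
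Let $P$ be a canonical solution. Through $x_i=u_i-u_{i+1}$, its closure lifts to a set $L=\{u\in\R^4:u_i-u_j\le d_{ij}\}$, with sharp bounds $d_{ij}$. This set is stable under adding constants and under coordinatewise maxima. Since $d_{ik}\le d_{ij}+d_{jk}$, it contains the point $u^{(i)}=(-d_{ij})_j$, which maximizes $u_i-u_j$ for all $j$ at once. Let $m<M$ be the extreme values of $x_1$ on $\ol P$.

At $u^{(1)}$ we have $x_1=M$ and $q>0$, so $T_2$ gives $\lambda(\frac12-M)\ge m$. At $u^{(2)}$ we have $x_1=m$ and $x_2$ is maximal. If $q\ge0$ there, $T_2$ would give $\lambda(\frac12-m)\le M$, hence $\lambda(M-m)\le M-m$, which is false. So $u_1-u_3<\frac12$ at $u^{(2)}$.

The polytope $P$ contains a point with $v=\frac12$. There $q=-x_3<0$, and $T_1$ sends it to a point of $\ol P$ with $x_3=0$. Hence $u_3=u_4$ and $u_1-u_3=v<\frac12$ at $u^{(4)}$.

Normalize $u^{(2)}$ and $u^{(4)}$ by $u_3=0$ and take their maximum. The resulting point of $L$ has $u_4=0$, $v=u_1<\frac12$ and maximal $x_2$. But $T_0$ multiplies $x_2$ by $\lambda$, a contradiction.\hfill$\Box$

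\end{document}
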